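\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Zp}{\Z[1/p]}
\newcommand{\sol}{\mathcal{S}_p}
\newcommand{\ncs}{\mathfrak{S}_\theta}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\ball}[1]{\mathrm{Ball}(#1)}
\newcommand{\diam}{\mathrm{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorem-definition}[theorem]{Theorem-Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
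\numberwithin{equation}{section}

\begin{document}

\title[Noncommutative solenoids as limits of quantum tori]{An Elementary Proof that Noncommutative Solenoids are Limits of Quantum Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L89, 46L30, 58B34.}
\keywords{Gromov-Hausdorff propinquity, noncommutative solenoids, quantum tori, Lip-norms}

\begin{abstract}
We give an elementary proof of the theorem of Latr\'emoli\`ere and Packer that quantum tori converge to noncommutative solenoids for the Gromov-Hausdorff propinquity, with the same Lip-norms and the same rate. A Lipschitz element of the solenoid is carried into a quantum torus by repeatedly averaging it with two of its translates.
\end{abstract}

\maketitle

\section{Introduction}

Latr\'emoli\`ere's quantum Gromov-Hausdorff propinquity \cite{L-quantum} measures how far apart two C*-algebras are, once each is given a quantum metric in the sense of Rieffel \cite{Rieffel}. One may thus ask whether an inductive sequence of C*-algebras also converges to its limit in a metric sense. Latr\'emoli\`ere and Packer showed in \cite[Theorem 3.5]{LP} that this is so for the quantum tori whose inductive limit is a noncommutative solenoid, with an explicit rate. Combining this theorem with \cite{L-fuzzy}, they deduced that noncommutative solenoids have finite dimensional approximations and depend continuously on their multipliers.

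The proof in \cite{LP} goes through an intermediate quantum metric space, the fixed point algebra of a small subgroup $H$ of the dual group. Following \cite[Theorem 3.83]{L-survey}, the noncommutative solenoid is compared with this space by means of the conditional expectation given by the Haar measure of $H$. The intermediate space is then identified with a quantum torus, by computing the quotient by $H$, its Pontryagin dual, and the range of the expectation. Among later works, Aguilar and Latr\'emoli\`ere \cite[Theorem 3.1]{AL} prove the continuity of fixed point algebras, again from Haar measures, and Farsi, Latr\'emoli\`ere and Packer \cite{FLP} give a criterion for the convergence of inductive sequences, which they apply to other Lip-norms on the solenoids. Neither of these two results provides a rate.

Our proof replaces both halves of the argument of \cite{LP} by one computation. We write down two elements $u,v$ of $H$ and consider, for the dual action $\alpha$, the map:
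\begin{equation*}
T=\tfrac13\left(\mathrm{id}+\alpha^u+\alpha^v\right).
\end{equation*}
It fixes the canonical unitaries which belong to the quantum torus, and multiplies each of the others by a scalar of modulus less than $1$. The iterates $T^m(a)$ therefore converge to an element of the quantum torus, and the required estimates need only be checked on finite convex combinations. The argument involves no integral, no conditional expectation, no duality theory and no fixed point algebra. We also observe that the length function of \cite{LP} has a closed form from which its properties can be read off.

We keep from \cite{LP} the bridge given by the inclusion, and the idea of moving an element by averages over $H$. The limit of $T^m$ is in fact the expectation used there, though we never need to know this. Reaching an invariant element by iterating an average is a classical device: see \cite{KI,CL} for convolution powers on compact groups, and \cite{Ishikawa} for commuting nonexpansive maps.

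We now recall the objects which occur in the theorem. Throughout, $p\geq 2$ is an integer and $0\in\N$.

\begin{definition}[\cite{LP-solenoids}]
The \emph{solenoid group} is the compact group:
\begin{equation*}
\sol=\left\{(z_k)_{k\in\N}\in\T^\N : z_{k+1}^p=z_k\text{ for all }k\right\},
\end{equation*}
which is paired with $\Zp$ by $\langle q/p^k,z\rangle=z_k^q$. For $\theta\in\sol$, the \emph{noncommutative solenoid} $\ncs$ is the universal C*-algebra for unitaries $W_{x,y}$, with $x,y\in\Zp$, such that:
\begin{equation*}
W_{x,y}W_{x',y'}=\langle xy',\theta\rangle\,W_{x+x',y+y'}.
\end{equation*}
These unitaries span a dense subspace. The \emph{dual action} of $\sol^2$ on $\ncs$ is given by $\alpha^{(z,w)}(W_{x,y})=\langle x,z\rangle\langle y,w\rangle W_{x,y}$.
\end{definition}

A \emph{Leibniz quantum compact metric space} $(\A,\Lip)$ consists of a unital C*-algebra $\A$ and a \emph{Lip-norm} $\Lip$. This is a densely defined, lower semicontinuous seminorm on the self-adjoint part $\sa{\A}$, with kernel $\R 1$, which satisfies the Leibniz inequality for the Jordan and Lie products and whose dual metrizes the weak* topology of the state space \cite{L-quantum}. We write $\ball{\Lip}=\{a\in\sa{\A}:\Lip(a)\leq 1\}$.

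Our Lip-norms all come from \emph{length functions}, that is, nonnegative subadditive functions on a group which are invariant under inversion and vanish exactly at the unit.

\begin{theorem-definition}[\cite{Rieffel}]\label{Rieffel-thm}
Let $G$ be a compact group with a continuous length function $\ell$. Let $\alpha$ be a strongly continuous action of $G$ on a unital C*-algebra $\A$ which is ergodic, meaning that it fixes only the scalars. Then $\Lip(a)=\sup_{g\neq 1}\|a-\alpha^g(a)\|/\ell(g)$ is a Lip-norm, said to be \emph{induced} by $\alpha$ and $\ell$. Thus:
\begin{equation*}
\ball{\Lip}=\left\{a\in\sa{\A}:\|a-\alpha^g(a)\|\leq\ell(g)\text{ for all }g\in G\right\}.
\end{equation*}
\end{theorem-definition}

This applies to the dual actions on noncommutative solenoids and on quantum tori, as it does to the dual action on any twisted C*-algebra of a countable Abelian group.

Of the quantum propinquity $\Lambda$, we only use that it is, by construction, at most the length of any bridge \cite{L-quantum}, and only in the following case. Let $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$ be Leibniz quantum compact metric spaces, where $\B$ is a C*-subalgebra of $\A$ containing its unit. The inclusion, with pivot $1$, is a bridge. Its height is zero, since states of $\B$ extend to $\A$, and its reach is by definition the Hausdorff distance in norm between the two balls. Hence:
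\begin{equation}\label{bridge-eq}
\Lambda\left((\A,\Lip_\A),(\B,\Lip_\B)\right)\leq\mathsf{Haus}_{\|\cdot\|}\left(\ball{\Lip_\A},\ball{\Lip_\B}\right).
\end{equation}

\section{Length functions on projective limits}

We first compute the length function introduced in \cite{LP}. The computation is the same for every projective limit.

\begin{hypothesis}\label{group-hyp}
Let $G$ be the projective limit of a sequence $(G_k)_{k\in\N}$ of compact metrizable groups with surjective connecting morphisms, and write $g_k\in G_k$ for the coordinates of $g\in G$. Let $\ell_k$ be a continuous length function on $G_k$ for each $k$, and let $M>0$.
\end{hypothesis}

\begin{definition}[\cite{LP}]\label{length-def}
Under Hypothesis (\ref{group-hyp}), for $g\in G$, $n\in\N$ and $z\in G_n$, we set:
\begin{align*}
\ell_\infty(g)&=\inf\left\{\varepsilon>0:\ell_k(g_k)\leq\varepsilon\text{ for all }k<M/\varepsilon\right\},\\
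\ell_\infty^n(z)&=\inf\left\{\ell_\infty(g):g\in G,\ g_n=z\right\}.
\end{align*}
\end{definition}

\begin{proposition}\label{length-prop}
With the convention $M/0=\infty$, we have:
\begin{equation}\label{length-eq}
\ell_\infty(g)=\sup_{k\in\N}\,\min\left\{\ell_k(g_k),\frac{M}{k}\right\}.
\end{equation}
Moreover, $\ell_\infty$ and $\ell_\infty^n$ are continuous length functions, and $\ell_\infty(g)\leq\frac{M}{n+1}$ whenever $g_n=1$.
\end{proposition}

\begin{proof}
The condition on $\varepsilon$ in Definition (\ref{length-def}) says that, for every $k$, either $\varepsilon\geq M/k$ or $\varepsilon\geq\ell_k(g_k)$. This gives Expression (\ref{length-eq}). The terms of the supremum are continuous, subadditive and invariant under inversion. They tend to $0$ uniformly as $k\to\infty$, and they all vanish exactly when $g=1$. So $\ell_\infty$ is a continuous length function. If $g_n=1$, then the terms with $k\leq n$ vanish, and the others are at most $M/(n+1)$.

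The infimum defining $\ell_\infty^n$ is attained by compactness, and $g\mapsto g_n$ is a surjective morphism, so $\ell_\infty^n$ is a length function. It is continuous because $g\mapsto g_n$ is a quotient map and $|\ell_\infty^n(g_n)-\ell_\infty^n(h_n)|\leq\ell_\infty(g^{-1}h)$.
\end{proof}

\section{Convergence of quantum tori to noncommutative solenoids}

We view $\sol^2$ as a projective limit of copies of $\T^2$, so that $g=(z,w)$ has coordinates $g_k=(z_k,w_k)$.

\begin{notation}
For $\omega\in\T$, the quantum torus $\A_\omega$ is the universal C*-algebra for two unitaries with $UV=\omega VU$.\footnote{The relation is printed in \cite{LP} with the two letters exchanged. Our labeling is the one for which the embedding used there, recalled next, respects the relation.} The dual action $\beta$ of $\T^2$ is given by $\beta^{(z,w)}(U)=zU$ and $\beta^{(z,w)}(V)=wV$.
\end{notation}

The assignments $U\mapsto W_{p^{-n},0}$ and $V\mapsto W_{0,p^{-n}}$ define the standard unital embedding of $\A_{\theta_{2n}}$ in $\ncs$ \cite{LP-solenoids}. (It is injective because the regular representation of $\ncs$ restricts, on the subspace indexed by $(p^{-n}\Z)^2$, to the regular representation of $\A_{\theta_{2n}}$, which is faithful.) We thus identify $\A_{\theta_{2n}}$ with the closed span of the $W_{x,y}$ with $x,y\in p^{-n}\Z$. Evaluating on $U$ and $V$, we see that:
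\begin{equation}\label{equivariance-eq}
\alpha^g(b)=\beta^{g_n}(b)\quad\text{for all }g\in\sol^2\text{ and }b\in\A_{\theta_{2n}}.
\end{equation}

We can now state and prove the theorem.

\begin{theorem}[{\cite[Theorem 3.5]{LP}}]\label{main-thm}
Let $\theta\in\sol$ and let $\ell$ be a continuous length function on $\T^2$. Define $\ell_\infty$ on $\sol^2$ and $\ell_\infty^n$ on $\T^2$ by Definition (\ref{length-def}), with $\ell_k=\ell$ for all $k$ and $M=\diam(\T^2,\ell)$. These are continuous length functions.

If $\Lip$ is the Lip-norm on $\ncs$ induced by $\alpha$ and $\ell_\infty$, and $\Lip_n$ is the Lip-norm on $\A_{\theta_{2n}}$ induced by $\beta$ and $\ell_\infty^n$, then for every $n\in\N$:
\begin{equation*}
\Lambda\left((\ncs,\Lip),(\A_{\theta_{2n}},\Lip_n)\right)\leq\frac{\diam(\T^2,\ell)}{n+1}.
\end{equation*}
Consequently, $(\A_{\theta_{2n}},\Lip_n)$ converges to $(\ncs,\Lip)$ as $n\to\infty$.
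\end{theorem}

\begin{proof}
The first assertion is part of Proposition (\ref{length-prop}). Fix $n\in\N$. By definition of $\ell_\infty^n$, an element $b\in\A_{\theta_{2n}}$ satisfies $\|b-\beta^z(b)\|\leq\ell_\infty^n(z)$ for all $z\in\T^2$ if and only if it satisfies $\|b-\beta^{g_n}(b)\|\leq\ell_\infty(g)$ for all $g\in\sol^2$. By Expression (\ref{equivariance-eq}), this means:
\begin{equation}\label{ball-eq}
\ball{\Lip_n}=\ball{\Lip}\cap\A_{\theta_{2n}}.
\end{equation}
By Expression (\ref{bridge-eq}), it is therefore enough to find, for each $a\in\ball{\Lip}$, an element of $\ball{\Lip}\cap\A_{\theta_{2n}}$ within $M/(n+1)$ of $a$.

Let $s=\left(\exp(2i\pi p^{n-k})\right)_{k\in\N}\in\sol$. Then $u=(s,1)$ and $v=(1,s)$ lie in the subgroup $H=\{g\in\sol^2:g_n=1\}$. The linear contraction $T=\frac13(\mathrm{id}+\alpha^u+\alpha^v)$ satisfies:
\begin{equation*}
T(W_{x,y})=\frac{1+\exp(2i\pi p^nx)+\exp(2i\pi p^ny)}{3}\,W_{x,y}.
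\end{equation*}
The scalar factor is $1$ if $x,y\in p^{-n}\Z$. Otherwise, it is the mean of three points of $\T$ which are not all equal, so its modulus is less than $1$. Thus $T^m(f)$ converges to an element of $\A_{\theta_{2n}}$, as $m\to\infty$, whenever $f$ is a linear combination of the $W_{x,y}$.

Now let $a\in\ball{\Lip}$. Since such $f$ are dense and $\|T^m(a)-T^m(f)\|\leq\|a-f\|$ for all $m$, the sequence $T^m(a)$ is Cauchy, and its limit $b$ lies in the closed subspace $\A_{\theta_{2n}}$. The map $T^m$ commutes with every $\alpha^g$ and is a finite convex combination of automorphisms $\alpha^h$ with $h\in H$. Hence $T^m(a)$ is self-adjoint and, for all $g\in\sol^2$:
\begin{equation}\label{estimates-eq}
\begin{split}
\|T^m(a)-\alpha^g(T^m(a))\|&=\|T^m(a-\alpha^g(a))\|\leq\ell_\infty(g),\\
\|a-T^m(a)\|&\leq\sup_{h\in H}\|a-\alpha^h(a)\|\leq\sup_{h\in H}\ell_\infty(h)\leq\frac{M}{n+1},
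\end{split}
\end{equation}
the last step being Proposition (\ref{length-prop}). Letting $m\to\infty$ gives $b\in\ball{\Lip}$ and $\|a-b\|\leq M/(n+1)$, as required.
\end{proof}

We end by relating Theorem (\ref{main-thm}) to two other formulations found in \cite{LP}.

\begin{remark}
The estimate is proved in \cite{LP} for $\Lambda$, but displayed for the dual propinquity $\Lambda^\ast$ of \cite{L-dual}. The constant is unaffected, as the following standard check shows. For $r>M/(n+1)$, our bridge yields a tunnel, namely $\ncs\oplus\A_{\theta_{2n}}$ with the Lip-norm $\max\{\Lip(a),\Lip_n(b),\|a-b\|/r\}$ \cite[Theorem 6.3]{L-quantum}. The distance $\Lambda^\ast$ is at most the extent of this tunnel, that is, the largest distance from a state of the direct sum to the state space of either summand (see \cite[Section 2.1]{FLP}).

A state of the direct sum has the form $(a,b)\mapsto t\varphi(a)+(1-t)\psi(b)$, where $t\in[0,1]$ and $\varphi,\psi$ are states of $\ncs$. If $\chi=t\varphi+(1-t)\psi$, then its value at $(a,b)$ is within $\|a-b\|$ of both $\chi(a)$ and $\chi(b)$. So the extent is at most $r$, and Theorem (\ref{main-thm}) holds for $\Lambda^\ast$ as well.
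\end{remark}

\begin{remark}
On the way to Theorem (\ref{main-thm}), an abstract statement is established in \cite[Theorem 2.6]{LP}. Assume Hypothesis (\ref{group-hyp}) and let $\alpha$ be a strongly continuous action of $G$ on a unital C*-algebra $\A$. Let $\B_n$ be the fixed point algebra of $H=\{g\in G:g_n=1\}$, and $\alpha_n$ the resulting action of $G_n$ on $\B_n$. If some $\alpha_n$ is ergodic, then so are $\alpha$ and all the $\alpha_n$, and $\Lambda((\A,\Lip),(\B_n,\Lip_n))\leq M/(n+1)$ for the Lip-norms induced by $\ell_\infty$ and $\ell_\infty^n$.

Our proof bypasses this statement. To recover it, note that $\alpha$ and $\alpha_n$ have the same fixed points, which settles ergodicity, and that Expression (\ref{ball-eq}) holds for $\B_n$ with the same proof. The average $E(a)=\int_H\alpha^h(a)\,dh$ lies in $\B_n$, and $E$ commutes with each $\alpha^g$ because conjugation by $g$ preserves the Haar probability measure of $H$. Both lines of Expression (\ref{estimates-eq}) thus hold with $E$ in place of $T^m$, and Expression (\ref{bridge-eq}) gives the bound. In this generality the argument is that of \cite[Lemma 2.5]{LP}, and our only simplification is Proposition (\ref{length-prop}).
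\end{remark}

\end{document}
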